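\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}\newcommand{\EE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}\newcommand{\qq}{\mathfrak q}
\newcommand{\rr}{\mathfrak r}\newcommand{\dd}{\mathbf d}
\newcommand{\Cl}{\operatorname{Cl}}\newcommand{\Cov}{\operatorname{Cov}}
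\newcommand{\nrd}{\operatorname{nrd}}\newcommand{\Nm}{\operatorname{N}}
\newcommand{\PGL}{\operatorname{PGL}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}

\title{Ramanujan subshifts exist in every degree and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A $\Z^\delta$-subshift of finite type is $d$-regular if each rectangular
pattern can be enlarged by one layer, on any side, in exactly $d$ ways.
For all $d\geq2$ and $\delta\geq1$ we construct such a subshift from the
ideal classes of quaternion orders, and prove that its correlations decay
like $d^{-\|n\|_1/2}$, with no polynomial factor. This solves the problem
of Bondarenko, Grigorchuk and Vdovina on the existence of Ramanujan
subshifts, in its stronger form. The subshifts are mixing of all orders,
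and their strips yield a binary lifting rule that generates Ramanujan
digraphs of any prescribed degree.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fill the lattice $\Z^\delta$ with symbols according to finitely many local
rules, and suppose that every admissible box can be enlarged by one layer,
on any of its sides, in exactly $d$ ways. A whole layer then carries a
single choice among $d$, so for $\delta\geq2$ the resulting random field has
zero entropy. One may still ask that its distant parts be almost
independent. We show that, for every $d\geq2$ and every $\delta$, the rules
can be chosen so that
\[
 |\Cov(f\circ\sigma^n,g)|\leq C(f,g)\,d^{-(|n_1|+\dots+|n_\delta|)/2}
 \qquad(n\in\Z^\delta)
\]
for all functions $f,g$ of finitely many symbols, where $\sigma$ is the
shift. Section~\ref{sec:theorem} gives the definitions and says in what
sense the exponent is best possible. The argument combines an exact coding
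of boxes of all sizes with quoted theorems on Hilbert modular forms.

\subsection{The existence problem}

Mozes \cite{Mozes} used a quaternion lattice acting on two trees of
different degrees to build a tiling system that has zero entropy and is
mixing of all orders. Bondarenko, Grigorchuk and Vdovina \cite{BGV}
introduced $d$-regular subshifts, and called one \emph{Ramanujan} if its
correlations are $O(\|n\|_\infty^r\,d^{-\|n\|_\infty/2})$ for some $r\geq0$.
They constructed examples with $r=1$ when $d$ is an odd prime power and
$\delta<d$ \cite[Theorem~1]{BGV}. Both restrictions are inherited from the
lattices over $\F_d(t)$ of \cite{RSV}. They asked whether a $d$-regular
Ramanujan $\Z^\delta$-subshift exists for all $d\geq2$ and $\delta\geq2$,
and, as a stronger version, whether one can take $r=0$
\cite[Problem~1]{BGV}. We answer both questions affirmatively, with
$\|n\|_1$ in place of $\|n\|_\infty$.

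The strips of a Ramanujan subshift are Ramanujan digraphs in the sense of
\cite{LLP,Par}. The explicit almost-normal families in those papers have
prime-power degree. In other degrees one can take line digraphs of
nonbipartite Ramanujan graphs, which exist by \cite{HMY} and can be listed
in deterministic polynomial time by \cite{OAI}. These methods provide
neither the local rule nor the commuting directions that a subshift needs.
Our construction gives, in every degree, a tower of almost-normal Ramanujan
digraphs generated by one binary lifting rule. This is the directed
analogue of the second question in \cite[Problem~2]{BGV}. We do not settle
the undirected question.

\subsection{A guide to the argument}

We start from the proof by Kharlampovich and Vdovina \cite{KV} that the
Bellaterra graphs are Ramanujan; see also \cite{KPV}. They identify each
level of an automaton with the whole class set of an Eichler order over
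$\Q(\sqrt{17})$. One prime above $2$ supplies the edges and the other
supplies the levels. The absence of nonscalar units makes the count exact,
and the triviality of the narrow class group leaves the constants as the
only exceptional eigenfunctions. We keep this scheme, use as many primes as
necessary, and let each of them play both roles. For every box
$B\subset\Z^\delta$ we obtain bijections
\begin{equation}\label{eq:roadmap}
 X(B)\ \xleftarrow[\text{coding}]{\ \kappa\ }\ Y/K_B\
 \xleftrightarrow[\text{ideal classes}]{\ \cong\ }\ \Cl(\EE_B)/\Cl(F).
\end{equation}
On the left are the patterns of shape $B$. In the middle, $Y$ is a compact
space acted on by a product of groups $\PGL_2(\Q_p)$, and $K_B$ fixes a
segment in the tree of each factor. On the right, $\EE_B$ is an Eichler
order over a totally real field $F$, whose level records the side lengths
of $B$.

Three obstacles have to be removed. The bound on $\delta$ disappears when
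the prime factors of $d$ split completely in a field of large degree.
Ramanujan quotients of products of trees over such fields go back to Jordan
and Livn\'e \cite{JL}.

A composite degree cannot be reached by multiplying subshifts, because a
function of one factor decays only at the rate of that factor. Instead, one
step in a coordinate direction will move simultaneously in several trees
attached to the same quaternion algebra. A function of mean zero then
contains no exceptional component at any of these primes, and the
square-root savings multiply.

Finally, the polynomial factor comes from Jordan blocks of the
nonbacktracking operator, whose structure was described by Lubetzky and
Peres \cite{LP}. Such a block requires a Hecke eigenvalue equal to
$\pm2\sqrt p$. An argument of Coleman and Edixhoven \cite{CE} excludes this
value at primes with completion $\Q_p$, and we use only such primes.

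\section{Regular subshifts and the theorem}
\label{sec:theorem}

\subsection{Boxes, patterns, and the uniform measure}

Let $W$ be a finite alphabet. The group $\Z^\delta$, with standard basis
$\epsilon_1,\dots,\epsilon_\delta$, acts on $W^{\Z^\delta}$ by
$(\sigma^nx)(m)=x(m+n)$. A \emph{subshift} is a nonempty closed invariant
subset $X$. A \emph{box} is a product of $\delta$ nonempty finite intervals
of integers. The \emph{patterns} of shape $B$ are the restrictions to $B$ of
the points of $X$, and they form a set $X(B)$. The subshift has
\emph{finite type} if, for some box $B$, it contains every configuration all
of whose translates restrict to elements of $X(B)$.

It costs nothing to let the degree depend on the direction.

\begin{definition}
Let $\dd=(d_1,\dots,d_\delta)$ with all $d_i\geq2$. A subshift of finite
type $X$ is \emph{$\dd$-regular} if, whenever a box $B'$ is obtained from a
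box $B$ by adding one layer at either end in direction $i$, each element of
$X(B)$ has exactly $d_i$ extensions in $X(B')$. It is \emph{$d$-regular} if
this holds with all $d_i=d$.
\end{definition}

For a regular subshift, the uniform measures on the sets $X(B)$ are
compatible with restriction. They define an invariant probability measure
$\mu$ on $X$. Put
\[
 \Cov(f,g)=\int f\bar g\,d\mu-\int f\,d\mu\int\bar g\,d\mu .
\]
A function on $X$ is locally constant exactly when it depends only on the
pattern in some box. Following \cite{BGV}, a $d$-regular subshift is
\emph{Ramanujan with exponent $r$} if for all locally constant $f,g$ there
is a constant $C$ such that
\begin{equation}\label{eq:BGV}
 |\Cov(f\circ\sigma^n,g)|\leq C\|n\|_\infty^r\,d^{-\|n\|_\infty/2}
 \qquad(n\neq0).
\end{equation}
In particular such a subshift is mixing.

\subsection{Strips and half-spaces}

The constant in \eqref{eq:BGV} depends on $f$ and $g$. We shall also control
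all functions at once. For $t\geq1$, define the \emph{maximal correlation}
\[
 \rho_i(t)=\sup|\Cov(f,g)|,
\]
where $f,g$ range over locally constant functions of variance at most one,
$f$ depends only on sites with $n_i\leq0$, and $g$ depends only on sites
with $n_i\geq t$.

Let $B$ be a box in the hyperplane $n_i=0$. Its \emph{strip graph} has
vertex set $X(B)$, and an edge from $w$ to $w'$ when placing $w$ on $B$ and
$w'$ on $B+\epsilon_i$ gives a pattern. Every vertex has $d_i$ incoming and
$d_i$ outgoing edges. Let $A_B$ be the adjacency matrix. The patterns on
$t+1$ consecutive copies of $B$ give distinct walks of length $t$, and both
sets have $|X(B)|d_i^t$ elements. Thus, under $\mu$, the successive layers
perform the stationary simple random walk on the strip graph. Consequently
\begin{equation}\label{eq:strip}
 \bigl\|A_B^t|_{\one^\perp}\bigr\|\leq d_i^t\,\rho_i(t),
\end{equation}
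where $\one^\perp$ is the space of functions of mean zero.

\begin{example}[Ledrappier's system]\label{ex:ledrappier}
Consider the configurations in $\F_2^{\Z^2}$ that satisfy
$x(n)+x(n+\epsilon_1)+x(n+\epsilon_2)=0$ for all $n$ \cite{Led}. The dual
group is the ring $\F_2[z^{\pm1},(1+z)^{-1}]$, where the site $n$
corresponds to $z^{n_1}(1+z)^{n_2}$. A $k\times l$ box spans a space of
dimension $k+l-1$, so the subshift is $2$-regular. Expanding in characters
shows that each correlation of locally constant functions vanishes for all
but finitely many $n$. However,
$x(0)+x(2^k\epsilon_1)+x(2^k\epsilon_2)=0$ for every $k$. Hence
$\rho_1(t)=1$ for all $t$, and mixing of order three fails. So
\eqref{eq:BGV} can hold for a degenerate reason, which a bound on $\rho_i$
rules out.
\end{example}

\subsection{The mixing question}

Write $\tau(m)$ for the number of divisors of $m$. For fixed $d$, the number
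$\tau(d^t)$ is a polynomial in $t$ whose degree is the number of distinct
prime factors of $d$.

\begin{theorem}[Ramanujan subshift theorem]\label{thm:main}
For every $\delta\geq1$ and all integers $d_1,\dots,d_\delta\geq2$, there is
a $\dd$-regular subshift of finite type $X$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For all locally constant $f,g$ there is a constant $C$ such
that
\[
 |\Cov(f\circ\sigma^n,g)|\leq C\prod_{i=1}^\delta d_i^{-|n_i|/2}
 \qquad(n\in\Z^\delta).
\]
\item[\rm(b)] Some function $f$ of the symbol at the origin satisfies
\[
 |\Cov(f\circ\sigma^n,f)|=\prod_{i=1}^\delta d_i^{-|n_i|/2}
 \qquad(n\in\Z^\delta).
\]
\item[\rm(c)] For every direction $i$ and every $t\geq1$,
\[
 \rho_i(t)\leq\tau(d_i^t)\,d_i^{-(t-1)/2}.
\]
\end{enumerate}
In particular, for all $d\geq2$ and $\delta\geq1$ there is a $d$-regular
Ramanujan $\Z^\delta$-subshift with exponent $r=0$.
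\end{theorem}

Part (c) is optimal up to a power of $t$, and some power of $t$ is
unavoidable there.

\begin{theorem}[Lower bound]\label{thm:lower}
If $\delta\geq2$, then every $\dd$-regular subshift satisfies
\[
 \rho_i(t)\geq\sqrt{1+t(1-1/d_i)}\;d_i^{-t/2}\qquad(t\geq1).
\]
\end{theorem}

The proofs are completed in Sections~\ref{sec:ramanujan}
and~\ref{sec:lower}. Until then we fix $\dd$, and let $\mathcal P$ be the set
of primes dividing $d_1\cdots d_\delta$.

\section{A totally real field and its split primes}
\label{sec:field}

\subsection{The field}

The \emph{narrow class group} $\Cl^+(F)$ of a totally real field is the
group of fractional ideals modulo those with a totally positive generator.
Its order is the ordinary class number $h_F$ times the index of the squares
of units in the group of totally positive units. That index is a power of
two. So if $|\Cl^+(F)|$ is odd, then $h_F$ is odd and every totally positive
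unit is a square. Oddness will replace the condition $|\Cl^+(F)|=1$ used in
\cite{KV}.

\begin{lemma}\label{lem:field}
Let $m\geq2$ be a power of two. There is a totally real field $F$ of degree
$m$, with $|\Cl^+(F)|$ odd, in which every $p\in\mathcal P$ splits
completely.
\end{lemma}

\begin{proof}
Choose a prime $\ell\notin\mathcal P$ that splits completely in
$\Q(\zeta_{2m},\,p^{1/m}:p\in\mathcal P)$. Then $\ell\equiv1\pmod{2m}$, and
$-1$ and all $p\in\mathcal P$ are $m$th powers modulo $\ell$. Let $F$ be the
subfield of $\Q(\zeta_\ell)$ fixed by the $m$th powers in
$(\Z/\ell\Z)^\times$. It has degree $m$. Complex conjugation and the
Frobenius elements of the primes in $\mathcal P$ act trivially on it.

Let $H$ be the largest abelian $2$-extension of $F$ that is unramified at
all finite primes. By class field theory, $[H:F]$ is the $2$-part of
$|\Cl^+(F)|$. The extension $H/\Q$ is Galois, its group is a $2$-group, and
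$\ell$ is its only ramified finite prime. An inertia group above $\ell$
cannot lie in a subgroup of index two, since every quadratic field ramifies
at some finite prime. In a finite $2$-group each proper subgroup lies in a
subgroup of index two. Thus $\ell$ is totally ramified in $H$, and this
forces $H=F$.
\end{proof}

Here are three instances. The first is the field of the Bellaterra graphs.
\begin{center}
\begin{tabular}{cccl}
\toprule
$\mathcal P$ & $m$ & $\ell$ & $F$\\
\midrule
$\{2\}$ & $2$ & $17$ & $\Q(\sqrt{17})$\\
$\{2,3\}$ & $2$ & $73$ & $\Q(\sqrt{73})$\\
$\{2\}$ & $4$ & $73$ & the quartic subfield of $\Q(\zeta_{73})$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The primes attached to a direction}

Fix such a field with $m\geq\delta$. Each $p\in\mathcal P$ has $m$ primes
above it, so we may choose pairwise disjoint sets $S_1,\dots,S_\delta$ of
primes of $F$ such that $S_i$ consists of one prime above each prime factor
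of $d_i$. Put $S=S_1\cup\dots\cup S_\delta$. Whenever $\pp\in S$, the letter
$p$ denotes the rational prime below it. For $\pp\in S_i$, let $e_\pp\geq1$
be the exponent of $p$ in $d_i$. Then
\begin{equation}\label{eq:degrees}
 F_\pp=\Q_p\quad(\pp\in S),\qquad \prod_{\pp\in S_i}p^{e_\pp}=d_i .
\end{equation}

\section{The quaternion algebra and a free action}
\label{sec:quaternion}

\subsection{An algebra without nonscalar units}

Only finitely many roots of unity have degree at most two over $F$. Let
$N_0$ be the least common multiple of their orders. Choose distinct rational
primes $r_1,r_2\notin\mathcal P$ with $r_1\equiv1\pmod{N_0}$, and primes
$\rr_1,\rr_2$ of $F$ above them. We take $r_2$ large enough that
\begin{equation}\label{eq:h}
 h:=2^{1-m}|\zeta_F(-1)|\,(\Nm\rr_1-1)(\Nm\rr_2-1)>1,
\end{equation}
where $\zeta_F$ is the Dedekind zeta function. Since $m+2$ is even, there is
a quaternion algebra $D$ over $F$ ramified exactly at the real places and at
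$\rr_1,\rr_2$. The ramification at finite primes has two uses. It removes
the nonscalar units, and in Section~\ref{sec:brandt} it attaches an abelian
variety to every eigenvalue.

Fix a maximal order $\OO\subset D$. For $\pp\in S$, fix an isomorphism
$D_\pp\cong M_2(\Q_p)$ that carries $\OO_\pp$ to $M_2(\Z_p)$. We write
$\wh F^\times$ and $\wh D^\times$ for the groups of finite ideles,
$\wh\OO$ for the product of the completions $\OO_{\mathfrak l}$ at all
finite primes, and $\nrd$ for the reduced norm.

\begin{lemma}\label{lem:units}
For every $x\in\wh D^\times$,
\[
 D^\times\cap\wh F^\times x\wh\OO^\times x^{-1}=F^\times .
\]
\end{lemma}

\begin{proof}
Let $\gamma=z\,xux^{-1}$ lie in the intersection, with $z\in\wh F^\times$
and $u\in\wh\OO^\times$. The square of the ideal defined by $z$ is generated
by $\nrd\gamma$. As $h_F$ is odd, that ideal is principal. After dividing
$\gamma$ by a generator, we have $\gamma\in x\wh\OO^\times x^{-1}$. Now
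$\gamma$ is integral and $\nrd\gamma$ is a totally positive unit, hence the
square of a unit. Dividing again, we may assume $\nrd\gamma=1$.

At each real place $D$ becomes the Hamilton quaternions, so all complex
conjugates of the algebraic integer $\gamma$ have absolute value one. By
Kronecker's theorem $\gamma$ is a root of unity, and its order divides
$N_0$. Its minimal polynomial over $F$ therefore splits in $F_{\rr_1}$. If
$\gamma\notin F$, then $F(\gamma)\otimes_FF_{\rr_1}$ has zero divisors. This
is impossible in the division algebra $D_{\rr_1}$.
\end{proof}

\subsection{The compact space}

Define
\[
 Y=D^\times\backslash\wh D^\times\Big/
   \wh F^\times\prod_{\mathfrak l\notin S}\OO_{\mathfrak l}^\times,
 \qquad G=\prod_{\pp\in S}\PGL_2(\Q_p),
 \qquad K_0=\prod_{\pp\in S}\PGL_2(\Z_p).
\]
Since $D$ is totally definite, $D^\times/F^\times$ is discrete and cocompact
in $\wh D^\times/\wh F^\times$. Hence $Y$ is compact. The group $G$ acts on
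it from the right and preserves the probability measure $\nu$ induced by
Haar measure.

\begin{proposition}\label{prop:free}
Every conjugate of $K_0$ in $G$ acts freely on $Y$, and $|Y/K_0|=h$.
\end{proposition}

\begin{proof}
It suffices to treat $K_0$ itself. Suppose that
$k\in\prod_{\pp\in S}\OO_\pp^\times$ fixes the class of $x$. Then
$xk=\gamma xzu$, with $\gamma\in D^\times$, $z\in\wh F^\times$ and
$u\in\prod_{\mathfrak l\notin S}\OO_{\mathfrak l}^\times$.
Lemma~\ref{lem:units} makes $\gamma$ a scalar. Comparing components in $S$
shows that $k$ is a scalar, so its image in $K_0$ is trivial.

The right ideal classes of $\OO$ form the set
$\Cl(\OO)=D^\times\backslash\wh D^\times/\wh\OO^\times$. By
Lemma~\ref{lem:units}, all their left orders have only scalar units.
Eichler's mass formula \cite[Section~5]{KirV} therefore gives
$|\Cl(\OO)|=h_Fh$. The set $Y/K_0$ is the quotient of $\Cl(\OO)$ by the class
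group $\Cl(F)$. This action is free: if $xz=\gamma xu$ with
$z\in\wh F^\times$ and $u\in\wh\OO^\times$, then $\gamma\in F^\times$ by the
same lemma, and $z$ defines a principal ideal.
\end{proof}

Let $K'$ be an open subgroup of a conjugate of $K_0$. By freeness, the
finitely many $K'$-orbits in $Y$ have equal measure, and each of them splits
into $[K':K'']$ orbits of an open subgroup $K''\subset K'$.

\section{The lattice tree and its segments}
\label{sec:trees}

\subsection{Stabilizers of segments}

Fix $\pp\in S$ and omit it from the notation in this section. The vertices
of the Bruhat--Tits tree of $\PGL_2(\Q_p)$ are the lattices in $\Q_p^2$ up
to scaling, and each has $p+1$ neighbors. The matrix
$a=\operatorname{diag}(p,1)$ translates the line through the vertices
$o_j=[a^j\Z_p^2]$ by one step. For integers $u\leq v$, put
\begin{equation}\label{eq:order}
 \EE[u,v]=\begin{pmatrix}\Z_p&p^v\Z_p\\p^{-u}\Z_p&\Z_p\end{pmatrix},
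\end{equation}
a local Eichler order of level $p^{v-u}$. Let $K[u,v]$ be the image of its
unit group in $\PGL_2(\Q_p)$. This is the pointwise stabilizer of the
segment $o_u,\dots,o_v$. In particular,
\begin{equation}\label{eq:translate}
 K[u,v]=\bigcap_{j=u}^vK[j,j],\qquad a^tK[u,v]a^{-t}=K[u+t,v+t].
\end{equation}
The group $K[0,1]$ has index $p+1$ in $K[0,0]=\PGL_2(\Z_p)$.

\begin{lemma}\label{lem:factor}
If $u'\leq u<v\leq v'$, then $K[u,v]=K[u',v]\,K[u,v']$. The subgroups
$K[u,v+1]$ and $K[u-1,v]$ have index $p$ in $K[u,v]$.
\end{lemma}

\begin{proof}
Let $k$ be a unit of $\EE[u,v]$. Since $k_{12}k_{21}\in p\Z_p$, its diagonal
entries are units, and
\[
 k=\begin{pmatrix}1&k_{12}/k_{22}\\0&1\end{pmatrix}
   \begin{pmatrix}\det(k)/k_{22}&0\\k_{21}&k_{22}\end{pmatrix}.
\]
The first factor lies in $K[u',v]$ and the second in $K[u,v']$. With
$v'=v+1$, this identifies $K[u,v]/K[u,v+1]$ with $p^v\Z_p/p^{v+1}\Z_p$. The
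other index follows by interchanging the two basis vectors, which carries
$K[u,v]$ to $K[-v,-u]$.
\end{proof}

\subsection{Averaging along a line}

The group $G$ acts unitarily on $L^2(Y)$ by $(\varrho(g)f)(y)=f(yg)$. Put
$U=\varrho(a)$, and let $\Pi[u,v]$ be the average of $\varrho$ over
$K[u,v]$. It is the orthogonal projection onto the vectors fixed by that
group, and $U^t\Pi[u,v]=\Pi[u+t,v+t]U^t$.

\begin{lemma}\label{lem:markov}
Let $[u,v]$, $[u',v']$, $[u'',v'']$ be segments with $u\leq u'\leq u''$,
$v\leq v'\leq v''$ and $u'<v'$. Then
\[
 \Pi[u,v]\,\Pi[u',v']\,\Pi[u'',v'']=\Pi[u,v]\,\Pi[u'',v''].
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:factor} gives $K[u',v']=K[u,v']K[u',v'']$. When a compact
group is the product of two closed subgroups, its Haar measure is the
convolution of theirs. Hence $\Pi[u',v']=\Pi[u,v']\Pi[u',v'']$. These two
factors are absorbed by their neighbors, because $K[u,v']\subset K[u,v]$ and
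$K[u',v'']\subset K[u'',v'']$.
\end{proof}

From now on a subscript indicates the prime. Operators belonging to
different primes commute.

\section{An exact coding of every box}
\label{sec:coding}

\subsection{The coding map}

For a family of segments $I=(I_\pp)_{\pp\in S}$, put
$K_I=\prod_\pp K_\pp[I_\pp]$. This is an open subgroup of a conjugate of
$K_0$. To a box $B=\prod_i[b_i,c_i]$ attach the family $I(B)$ given by
\[
 I_\pp(B)=[\,e_\pp b_i,\ e_\pp(c_i+1)\,]\qquad(\pp\in S_i),
\]
and write $K_B=K_{I(B)}$. So one lattice site occupies $e_\pp$ edges in the
tree at $\pp$. For $n\in\Z^\delta$, let $a^n\in G$ have component
$a_\pp^{e_\pp n_i}$ at $\pp\in S_i$. By \eqref{eq:translate},
\[
 K_{B+n}=a^nK_Ba^{-n},\qquad K_B=\bigcap_{n\in B}K_{\{n\}}.
\]

Take $W=Y/K_{\{0\}}$ as the alphabet, and define
\begin{equation}\label{eq:kappa}
 \boxed{\ \kappa:Y\longrightarrow W^{\Z^\delta},\qquad
 \kappa(y)(n)=y\,a^nK_{\{0\}}.\ }
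\end{equation}
This map is continuous and $\kappa(ya^n)=\sigma^n\kappa(y)$. Its image
$X=\kappa(Y)$ is therefore a subshift.

\begin{lemma}\label{lem:patterns}
The configurations $\kappa(y)$ and $\kappa(y')$ agree on a box $B$ if and
only if $y'\in yK_B$. Thus $\kappa$ induces a bijection $Y/K_B\to X(B)$.
\end{lemma}

\begin{proof}
Agreement at the site $n$ means that $y'=yk_n$ for some
$k_n\in K_{\{n\}}$. This gives one implication. Conversely, suppose that
such a $k_n$ exists for each $n\in B$. If $n$ and $n'=n+\epsilon_i$ lie in
$B$, then both $K_{\{n\}}$ and $K_{\{n'\}}$ are contained in
$a^{n'}K_0a^{-n'}$. That group acts freely by Proposition~\ref{prop:free},
so $k_n=k_{n'}$. As $B$ is connected, all the $k_n$ are equal, and their
common value lies in $K_B$.
\end{proof}

\subsection{Regularity and the local rules}

\begin{proposition}\label{prop:regular}
The subshift $X$ has finite type and is $\dd$-regular. Its uniform measure
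is $\mu=\kappa_*\nu$.
\end{proposition}

\begin{proof}
Let $B'$ be obtained from $B$ by adding a layer in direction $i$. For each
$\pp\in S_i$ this adds $e_\pp$ edges at one end of a segment of positive
length, and the other segments do not change. Lemma~\ref{lem:factor} and
\eqref{eq:degrees} give $[K_B:K_{B'}]=d_i$. By freeness and
Lemma~\ref{lem:patterns}, each pattern on $B$ has exactly $d_i$ extensions
to $B'$. The $K_B$-orbits have equal measure, so $\kappa_*\nu$ is uniform on
$X(B)$.

Now let $x$ be a configuration whose restriction to each translate of
$\{0,1\}^\delta$ is a pattern. We show by induction on $|B|$ that
$x|_B\in X(B)$ for every box $B$. This is given when every side of $B$ has
at most two sites. Otherwise some side $[b_i,c_i]$ has $c_i-b_i\geq2$.
Replace it by $[b_i,c_i-1]$ and by $[b_i+1,c_i]$ to get boxes $B_1,B_2$ that
cover $B$ and have nonempty intersection. By induction there are $y_1,y_2$
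such that $\kappa(y_j)$ agrees with $x$ on $B_j$. Lemmas~\ref{lem:patterns}
and~\ref{lem:factor} give
\[
 y_2\in y_1K_{B_1\cap B_2}=y_1K_{B_1}K_{B_2}.
\]
Hence some $y$ lies in both $y_1K_{B_1}$ and $y_2K_{B_2}$, and $\kappa(y)$
agrees with $x$ on $B$. Since $X$ is closed, $x\in X$.
\end{proof}

\begin{example}[The size of the alphabet]
In general $|W|=h\prod_{\pp\in S}(p+1)p^{e_\pp-1}$. For $\dd=(2,2)$ take
$F=\Q(\sqrt{17})$, where $N_0=12$ and $\zeta_F(-1)=1/3$
\cite[Section~7]{KV}. With $r_1=13$, which splits, and $r_2=3$, which is
inert, we get $h=16$ and $|W|=144$.
\end{example}

\section{The ideal-class graphs and their Hecke operators}
\label{sec:brandt}

For a family of segments $I$, let $\EE_I$ be the order in $D$ whose
completion is $\EE[I_\pp]$ at each $\pp\in S$ and $\OO_{\mathfrak l}$
elsewhere. It is an Eichler order, and
\[
 Y/K_I=D^\times\backslash\wh D^\times/\wh F^\times\wh\EE_I^\times
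      =\Cl(\EE_I)/\Cl(F).
\]
Taking $I=I(B)$ completes \eqref{eq:roadmap}. Let $V_I\subset L^2(Y)$ be the
finite-dimensional space of $K_I$-invariant functions \emph{of mean zero}.
When $I_\pp=[0,0]$, the Hecke operator at $\pp$ acts on $V_I$ as the
self-adjoint operator
\[
 T_\pp=(p+1)\,\Pi_\pp[0,0]\,U_\pp\,\Pi_\pp[0,0].
\]
It sums a function over the $p+1$ neighbors in the tree at $\pp$.

\subsection{The arithmetic theorem}

We need the following known results. Part (i) is the Jacquet--Langlands
correspondence \cite[Section~16]{JacL}; see
\cite[Theorem~3.9 and Sections~7--8]{DV}. Part (ii) is a case of
\cite[Theorem~1]{Blasius}. Part (iii) is the Eichler--Shimura construction
in the Jacobian of a Shimura curve; see \cite{Carayol},
\cite[Theorem~B]{Zhang} and \cite[Section~1]{Nekovar}.

\begin{theorem}[Arithmetic input]\label{thm:input}
Let $F$ be totally real. Let $D$ be a totally definite quaternion algebra
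over $F$ with discriminant $\mathfrak D$, let $\EE$ be an Eichler order of
level $\mathfrak N$ prime to $\mathfrak D$, and let
$\pp\nmid\mathfrak D\mathfrak N$. Consider the functions on
$D^\times\backslash\wh D^\times/\wh F^\times\wh\EE^\times$ that are
orthogonal to all those factoring through $\nrd$. Let $\lambda$ be an
eigenvalue of $T_\pp$ on this space.
\begin{enumerate}
\item[\rm(i)] The number $\lambda$ is the $T_\pp$-eigenvalue of a cuspidal
Hilbert newform of parallel weight two, with trivial central character and
level $\mathfrak D\mathfrak M$ for some $\mathfrak M\mid\mathfrak N$.
\item[\rm(ii)] One has $|\lambda|\leq2\sqrt{\Nm\pp}$.
\item[\rm(iii)] Suppose that $\mathfrak D\neq(1)$, so that some prime
divides the level of this newform exactly once. Let $E$ be the number field
generated by its Hecke eigenvalues. Then there are an abelian variety $A/F$
of dimension $[E:\Q]$ and an embedding $\OO_E\to\End_F(A)$ such that $A$ has
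good reduction at $\pp$, and the Frobenius endomorphism $\varphi$ of the
reduction satisfies $\varphi^2-\lambda\varphi+\Nm\pp=0$.
\end{enumerate}
\end{theorem}

\subsection{The inequality is strict}

Over $\Q$, the exclusion of the value $\pm2\sqrt p$ is due to Coleman and
Edixhoven \cite{CE}. Chiriac \cite{Chiriac} studied the same question for
Hilbert forms at split primes. We include a proof of the case we need, and
claim no novelty for it.

\begin{proposition}\label{prop:strict}
Let $\pp\in S$, and let $I$ be a family of segments with $I_\pp=[0,0]$.
Every eigenvalue $\lambda$ of $T_\pp$ on $V_I$ satisfies
$|\lambda|<2\sqrt p$.
\end{proposition}

\begin{proof}
The reduced norms of $D^\times$ are the totally positive elements of $F$,
those of $\wh F^\times$ are the squares of ideles, and those of
$\wh\EE_I^\times$ are all the unit ideles. So a function on $Y/K_I$ that
factors through $\nrd$ factors through $\Cl^+(F)/\Cl^+(F)^2$. This group is
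trivial by Lemma~\ref{lem:field}. Therefore Theorem~\ref{thm:input} applies
to all of $V_I$, with $\mathfrak D=\rr_1\rr_2$, and
$|\lambda|\leq2\sqrt p$.

Suppose that $\lambda^2=4p$. Then $\psi=\lambda/2$ satisfies $\psi^2=p$, so
it belongs to $\OO_E$. Since $F_\pp=\Q_p$, the variety $A$ extends to an
abelian scheme $\mathcal A$ over $\Z_p$, and $\psi$ extends to an
endomorphism of $\mathcal A$. On the special fibre, $\varphi$ commutes with
$\psi$ and $(\varphi-\psi)^2=0$. The endomorphism algebra of the special
fibre is semisimple and $\varphi$ is central in it, so $\Q[\varphi]$ is a
product of fields. Hence $\Q[\varphi,\psi]$, a quotient of
$\Q[\varphi]\otimes_\Q\Q(\sqrt p)$, has no nonzero nilpotent elements. It
follows that $\psi=\varphi$ on the special fibre.

The differential of Frobenius is zero. Thus $\psi$ acts on the nonzero free
$\Z_p$-module $\operatorname{Lie}\mathcal A$ by a matrix divisible by $p$.
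The square of this matrix is divisible by $p^2$, contrary to $\psi^2=p$.
\end{proof}

\subsection{Translation at one prime}

Let $I$ be a family of segments, all of positive length. For $t\in\Z$,
define an operator on $V_I$ by
\[
 Q_\pp(t)=\Pi_\pp[I_\pp]\,U_\pp^t\,\Pi_\pp[I_\pp].
\]
It has norm at most one, and $Q_\pp(-t)=Q_\pp(t)^*$. Because operators at
different primes commute,
\begin{equation}\label{eq:product}
 \langle\varrho(a^n)f,g\rangle=
 \Bigl\langle\prod_{i=1}^\delta\prod_{\pp\in S_i}Q_\pp(e_\pp n_i)\,f,\ g
 \Bigr\rangle\qquad(f,g\in V_I).
\end{equation}
If $I_\pp=[u,v]$ and $t\geq0$, then Lemma~\ref{lem:markov} gives
\[
 Q_\pp(1)Q_\pp(t)
 =\Pi_\pp[u,v]\,\Pi_\pp[u+1,v+1]\,\Pi_\pp[u+t+1,v+t+1]\,U_\pp^{t+1}
 =Q_\pp(t+1).
\]
Hence $Q_\pp(t)=Q_\pp(1)^t$ for $t\geq0$.

\begin{proposition}\label{prop:oneprime}
Let $s\geq1$ be the length of $I_\pp$. There is a constant $C=C(I,\pp)$ such
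that, on $V_I$,
\[
 \|Q_\pp(s-1+j)\|\leq\min\{1+j\sqrt p,\ C\}\;p^{-j/2}\qquad(j\geq0).
\]
\end{proposition}

\begin{proof}
We omit the subscript $\pp$, and first assume $I_\pp=[0,1]$. Then
$L=Q(1)$ is the normalized nonbacktracking operator, and we must estimate
$L^j$. We use the decomposition of \cite[Proposition~3.1]{LP}, derived here
in our notation. Put
\[
 w_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 w_1=\begin{pmatrix}0&p\\1&0\end{pmatrix},\qquad a=w_1w_0 .
\]
The element $w_1$ normalizes $K[0,1]$ and its square is a scalar. So
$R=\varrho(w_1)$ is a self-adjoint involution of $V_I$. Let $P$ be the
orthogonal projection $\Pi[0,0]$ of $V_I$. The Bruhat decomposition
$K[0,0]=K[0,1]\sqcup K[0,1]w_0K[0,1]$ has parts of relative measure
$1/(p+1)$ and $p/(p+1)$. Therefore
$(p+1)P=1+p\,\Pi[0,1]\varrho(w_0)$ on $V_I$, and
\begin{equation}\label{eq:nonbacktracking}
 pL=R\bigl((p+1)P-1\bigr),\qquad T=(p+1)PRP\quad\text{on }PV_I .
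\end{equation}

Choose an orthonormal basis of $PV_I$ consisting of eigenvectors of $T$. If
$\phi$ is one of them, with eigenvalue $\lambda$, then
$PR\phi=\lambda\phi/(p+1)$, and $|\lambda|<2\sqrt p<p+1$ by
Proposition~\ref{prop:strict}. Hence $\phi$ and $R\phi$ span a plane that is
invariant under $P$ and $R$. These planes are mutually orthogonal. On the
orthogonal complement of their sum $P=0$, so $pL=-R$ and
$\|L^j\|\leq p^{-j}$ there. On the plane of $\phi$,
\begin{equation}\label{eq:plane}
 pL\,\phi=p\,R\phi,\qquad pL\,R\phi=\lambda R\phi-\phi .
\end{equation}
The eigenvalues of $pL$ on this plane are the roots $\beta,\bar\beta$ of
$z^2-\lambda z+p$. They satisfy $|\beta|=\sqrt p$ and
$|\beta-\bar\beta|=\sqrt{4p-\lambda^2}>0$. By \eqref{eq:nonbacktracking},
the singular values are $p$ and $1$. In a suitable orthonormal basis, $pL$
thus has the matrix
\[
 \begin{pmatrix}\beta&c\\0&\bar\beta\end{pmatrix},\qquad
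 |c|^2=p^2+1-2p=(p-1)^2 .
\]
It follows that on this plane
\begin{equation}\label{eq:powers}
 \|(pL)^j\|\leq p^{j/2}+(p-1)
 \left|\frac{\beta^j-\bar\beta^j}{\beta-\bar\beta}\right|
 \leq p^{j/2}\left(1+(p-1)
 \min\Bigl\{\frac j{\sqrt p},\frac2{\sqrt{4p-\lambda^2}}\Bigr\}\right).
\end{equation}
There are finitely many $\lambda$, so the proposition holds for
$I_\pp=[0,1]$.

Now let $I_\pp=[u,v]$ and $t=s-1+j$, so that $u+t=v-1+j$. Two applications
of Lemma~\ref{lem:markov} give
\[
 Q(t)=\Pi[u,v]\;\Pi[v-1,v]\,\Pi[v-1+j,v+j]\;\Pi[u+t,v+t]\,U^t .
\]
The product of the two middle projections is
\[
 U^{v-1}\bigl(\Pi[0,1]\,U^j\,\Pi[0,1]\bigr)U^{-(v-1+j)} .
\]
All these operators preserve the space of functions of mean zero that are
invariant under $K_{\pp'}[I_{\pp'}]$ for every $\pp'\neq\pp$. On that space
the operator in parentheses has the norm of $L^j$ on $V_{I'}$, where $I'$ is
obtained from $I$ by replacing $I_\pp$ with $[0,1]$. The remaining factors
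have norm at most one, so the first case applies.
\end{proof}

\begin{remark}
The triangular blocks above are the reason given in \cite[Section~2]{BGV}
for keeping a linear factor in the mixing estimate for nonbacktracking
shifts. Formula \eqref{eq:powers} shows that a fixed finite graph needs this
factor only when $\pm2\sqrt p$ is an eigenvalue. A bound that is uniform in
the graph is a different matter, as Theorem~\ref{thm:lower} shows.
\end{remark}

\section{The Ramanujan bound}
\label{sec:ramanujan}

\subsection{Multiplying the estimates and proving the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the subshift of Proposition~\ref{prop:regular}. By
Lemma~\ref{lem:patterns}, composition with $\kappa$ identifies the functions
of mean zero on $X(B)$ with $V_{I(B)}$. Under this identification
$\Cov(f\circ\sigma^n,g)$ is the left side of \eqref{eq:product}. Subtracting
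constants does not change a covariance, so we assume that all functions have
mean zero.

(a) Choose a box $B$ such that $f$ and $g$ depend only on the pattern in
$B$. Proposition~\ref{prop:oneprime}, together with $\|Q_\pp(t)\|\leq1$ and
$Q_\pp(-t)=Q_\pp(t)^*$, gives constants $C_\pp$ such that
\[
 \|Q_\pp(t)\|\leq C_\pp\,p^{-|t|/2}\quad\text{on }V_{I(B)}\qquad(t\in\Z).
\]
Each of these estimates holds on the whole of $V_{I(B)}$, so they can be
multiplied in \eqref{eq:product}. By \eqref{eq:degrees},
$\prod_{\pp\in S_i}p^{-e_\pp|n_i|/2}=d_i^{-|n_i|/2}$.

(b) For the family with all segments $[0,0]$, the space of functions of mean
zero has dimension $h-1>0$. It contains a common eigenvector $\phi$ of the
commuting self-adjoint operators $T_\pp$, $\pp\in S$. Let $\lambda_\pp$ be
the eigenvalues, let $\beta_\pp$ be a root of $z^2-\lambda_\pp z+p$, and let
$R_\pp$ be the involution in \eqref{eq:nonbacktracking}. Put
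\[
 f=\prod_{\pp\in S}(1-\beta_\pp R_\pp)\,\phi .
\]
Each factor is invertible because $|\beta_\pp|=\sqrt p\neq1$. So $f\neq0$,
and we normalize it to have norm one. It lies in $V_I$ for the family $I$
with all segments $[0,1]$. Since $K_{\{0\}}\subset K_I$, it is a function of
the symbol at the origin.

The factors at primes other than $\pp$ commute with all operators at $\pp$.
Hence \eqref{eq:plane} and $p-\beta_\pp\lambda_\pp=-\beta_\pp^2$ give
$Q_\pp(1)f=(\beta_\pp/p)f$ on $V_I$. In \eqref{eq:product}, move the factors
with $n_i<0$ to the second argument by taking adjoints. Then
\[
 |\langle\varrho(a^n)f,f\rangle|
 =\prod_i\prod_{\pp\in S_i}|\beta_\pp/p|^{e_\pp|n_i|}
 =\prod_id_i^{-|n_i|/2}.
\]

(c) Let $f,g$ be as in the definition of $\rho_i(t)$. For a large box $B$
with $i$th side $[-N,0]$, we have $f\in V_{I(B)}$ and
$g=g'\circ\sigma^{(t+N)\epsilon_i}$ with $g'\in V_{I(B)}$. By
\eqref{eq:product},
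\[
 |\Cov(f,g)|\leq\prod_{\pp\in S_i}\|Q_\pp(e_\pp(t+N))\| .
\]
For $\pp\in S_i$ and $e=e_\pp$, the segment $I_\pp(B)$ has length
$s=e(N+1)$. Thus $e(t+N)=s-1+j$ with $j=e(t-1)+1$.
Proposition~\ref{prop:oneprime} bounds the factor at $\pp$ by
\[
 (1+j\sqrt p)\,p^{-j/2}=(p^{-1/2}+j)\,p^{-e(t-1)/2}
 \leq(et+1)\,p^{-e(t-1)/2},
\]
independently of $B$. Finally,
$\prod_{\pp\in S_i}(e_\pp t+1)=\tau(d_i^t)$.
\end{proof}

\subsection{Higher correlations and a lifting rule}

\begin{corollary}[Mixing of all orders]\label{cor:allorders}
Let $k\geq2$, and let $f_1,\dots,f_k$ be functions on $X$ that depend only
on the cube $[0,N]^\delta$ and satisfy $|f_j|\leq1$. Suppose that the points
$n^{(1)},\dots,n^{(k)}$ have pairwise $\ell^\infty$-distances at least
$(k-1)(N+t)$, where $t\geq1$. Then
\[
 \left|\int\prod_{j=1}^kf_j\circ\sigma^{n^{(j)}}d\mu
       -\prod_{j=1}^k\int f_j\,d\mu\right|
 \leq(k-1)\max_i\tau(d_i^t)\,d_i^{-(t-1)/2}.
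\]
\end{corollary}

\begin{proof}
In some coordinate $i$ the points spread over a length of at least
$(k-1)(N+t)$. Two consecutive values of that coordinate then differ by at
least $N+t$. Splitting at this gap writes the integrand as a product of two
functions, each bounded by one, that depend on half-spaces at distance at
least $t$. Replacing the integral by the product of the two integrals costs
at most $\rho_i(t)$. Apply Theorem~\ref{thm:main}(c) and induct on the two
smaller groups.
\end{proof}

A $d$-regular digraph is \emph{aperiodic Ramanujan} if all its adjacency
eigenvalues on $\one^\perp$ have absolute value at most $\sqrt d$. It is
\emph{$b$-normal} if its adjacency matrix is unitarily equivalent to a
block-diagonal matrix with blocks of size at most $b$. A family is
\emph{almost normal} if one value of $b$ serves for all its members, and for
such families the bound $\sqrt d$ is optimal \cite[Section~4]{Par}.

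\begin{corollary}[A binary lifting rule in every degree]\label{cor:digraphs}
For every $d\geq2$ there are a finite $d$-regular digraph $H_1$, with vertex
set $W$, and an invertible Mealy automaton over $\{0,1\}$ whose states are
the edges of $H_1$, with the following property. Let $H_k$ have vertex set
$W\times\{0,1\}^{k-1}$, and an edge
\[
 (w,\xi)\longrightarrow(w',q(\xi))
\]
for each edge $q=(w,w')$ of $H_1$ and each word $\xi$. Then $H_{k+1}$ is a
two-sheeted cover of $H_k$, and every $H_k$ is an aperiodic Ramanujan
digraph that is $\tau(d)$-normal.
\end{corollary}

\begin{proof}
Take the subshift constructed for $\dd=(d,2)$, so that $S_2=\{\qq\}$ with
$\qq\mid2$. Let $H_k$ be its horizontal strip graph for the column
$B_k=\{0\}\times[0,k-1]$. Name the two symbols that can stand above $w\in W$
as $w^0$ and $w^1$. A column is determined by its bottom symbol and a word
in $\{0,1\}^{k-1}$. By counting, all these choices occur.

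The edges of $H_1$ are the horizontal dominoes $q=(w,w')$. Choose $y\in Y$
whose coding shows $q$ on $\{0,1\}\times\{0\}$. By Lemma~\ref{lem:patterns},
the upward extensions of $q$ are shown by the points $yg$, with $g$ running
over $K_\qq[0,1]/K_\qq[0,2]$. The same two points show the two upward
extensions of $w$, and also those of $w'$. So for each bit $x$ there is a
unique bit $q(x)$ such that $q|_x=(w^x,w'^{\,q(x)})$ can stand above $q$,
and $x\mapsto q(x)$ is a permutation. The recursion
$q(x\xi)=q(x)\,q|_x(\xi)$ defines the automaton. Every $2\times k$ pattern
gives an edge of the stated form, and there are $d|W|2^{k-1}$ of each. This
identifies the edges of $H_k$. Deleting the last bit is then a two-sheeted
covering.

By \eqref{eq:strip} and Theorem~\ref{thm:main}(c),
$\|A_{B_k}^t|_{\one^\perp}\|\leq\tau(d^t)\,d^{(t+1)/2}$. Taking $t$th roots
bounds the spectral radius on $\one^\perp$ by $\sqrt d$.

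Since $Y$ is compact, $L^2(Y)$ is an orthogonal sum of irreducible
representations $\bigotimes_\pp\pi_\pp$ of $G$. The operator $A_{B_k}$ is
$d\prod_{\pp\in S_1}\Pi_\pp[0,e_\pp]U_\pp^{e_\pp}$, acting on the
$K_{B_k}$-invariant functions. It preserves each summand and acts there only
on the factors with $\pp\in S_1$. By Casselman's theorem \cite{Casselman},
the $K_\pp[0,e]$-fixed vectors in an irreducible representation form a space
of dimension at most $e+1$. The blocks therefore have size at most
$\prod_{\pp\in S_1}(e_\pp+1)=\tau(d)$.
\end{proof}

In particular, a fixed automaton computes a neighbor in $H_k$ in one pass
over the name of the vertex.

\section{The lower bound}
\label{sec:lower}

We use the trace argument behind the Alon--Boppana theorem; compare
\cite[Section~4]{Par}. The growth like $\sqrt t$ in the free group is known
from the strong Haagerup inequalities of Kemp and Speicher \cite{KS}.

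\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $i$ and $t$, and put $d=d_i$. Let $A$ be the adjacency matrix of a strip
graph in direction $i$, with $N$ vertices. Since $\delta\geq2$, we can make
$N$ arbitrarily large by widening the strip. By K\"onig's theorem $A$ is a
sum of $d$ permutation matrices. These define an action of the free group on
generators $s_1,\dots,s_d$.

In the group algebra put $b=(s_1+\dots+s_d)^t$ and $y=b^*b$, and let $\Tr$
denote the coefficient of the identity. All coefficients of $y^j$ are
nonnegative, and so are the traces of permutation matrices. Hence the matrix
$((A^t)^*A^t)^j$ has trace at least $N\Tr(y^j)$. Separating the constant
function and using \eqref{eq:strip} gives
\[
 d^{2tj}+(N-1)\bigl(d^t\rho_i(t)\bigr)^{2j}\geq N\Tr(y^j).
\]
Letting $N\to\infty$, we obtain $(d^t\rho_i(t))^{2j}\geq\Tr(y^j)$.

The numbers $\Tr(y^j)$ are the moments of a probability measure on
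$[0,\infty)$, so they form a log-convex sequence. Thus
$\Tr(y^j)\geq\Tr(y)\bigl(\Tr(y^2)/\Tr(y)\bigr)^{j-1}$. Taking $j$th roots
and letting $j\to\infty$ yields
\[
 d^{2t}\rho_i(t)^2\geq\Tr(y^2)/\Tr(y).
\]

It remains to count. We have $y=\sum u^{-1}v$, summed over pairs of positive
words of length $t$. The pairs with $u=v$ give the identity, with
coefficient $d^t$. For $0\leq l<t$, the pairs whose longest common prefix
has length $l$ give $d^{2(t-l)}(1-1/d)$ distinct reduced words of length
$2(t-l)$, each with coefficient $d^l$. Since $y=y^*$, the number $\Tr(y^2)$
is the sum of the squares of these coefficients. Therefore
\[
 \Tr(y)=d^t,\qquad \Tr(y^2)=d^{2t}\bigl(1+t(1-1/d)\bigr),
\]
and the theorem follows.
\end{proof}

For $\delta\geq2$, the two theorems show that the best exponential rate of
decay between half-spaces is exactly $d_i^{-1/2}$ per step. The least power
of $t$ that can accompany it lies between $1/2$ and the number of distinct
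prime factors of $d_i$. We do not know its value.

\end{document}
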